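\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\G}{\mathcal G}
\newcommand{\W}{\mathcal W}
\newcommand{\Bz}{\mathcal B}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Petri's theorem, existence, and Castelnuovo's count]{Petri's theorem, Brill--Noether existence, and Castelnuovo's count for ribbons on the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the basic theorems of Brill--Noether theory to line bundles on a general ribbon, that is, a general double structure on $\PP^1$, in characteristic zero. The Petri map is always injective, and for even $d$ the locus $W^r_d$ is nonempty exactly when the Brill--Noether number $\rho$ is nonnegative. This answers a question of Dawei Chen. The proof of injectivity is a residue computation, which also bounds $h^0h^1$ on every ribbon in terms of its genus and Clifford index. When $\rho=0$ we show that the points of $W^r_d$ are counted by the chess tableaux of rectangular shape, where a smooth curve would give all standard tableaux. We end with examples showing that the universal Brill--Noether locus can exceed its expected dimension, which answers the other half of Chen's question in the negative.
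\end{abstract}
\maketitle

\section{Introduction}

On a general smooth curve of genus $g$, the line bundles of degree $d$ with at least $r+1$ independent sections are governed by the number
$$\rho=g-(r+1)(g-d+r).$$
For $r\ge0$ and $g-d+r\geq 1$ they form a locus $W^r_d$ which is empty if $\rho<0$ and has dimension $\rho$ otherwise. The Petri map of every line bundle is injective, and if $\rho=0$ the number of points of $W^r_d$ is Castelnuovo's number, which counts the standard Young tableaux on an $(r+1)\times(g-d+r)$ rectangle \cite{ACGH,GH,Gi}. In this paper we find the counterparts of these statements for ribbons. A \emph{ribbon} of genus $g$ is a scheme $X$ with $X_{\rm red}=\PP^1$ whose nilradical has square zero and is isomorphic to $\OO(-g-1)$. Ribbons are limits of canonical curves \cite{Fo}. Their theory was founded by Bayer and Eisenbud \cite{BE}, and they are known to behave like smooth curves with respect to the Clifford index \cite{EG} and Green's conjecture \cite{De}. All line bundles on a ribbon have even degree.

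The Brill--Noether problem for ribbons was taken up by Chen \cite{Ch}. He described $W^r_d$ by an explicit matrix, and proved that for a general ribbon $W^1_d$ has dimension $\rho$ if it is not empty. At the end of \cite[\S2]{Ch} he asked two things, for $\rho\ge0$. Is $W^r_d$ nonempty and of dimension $\rho$ for a general ribbon? Does the universal locus $\W^r_d$, over the $(g-2)$-dimensional space of gluing data, have dimension $g-2+\rho$? He checked both by computer in small genus, and we know of no later progress. The theorems for smooth curves do not specialize to give an answer. Nor does the usual proof of existence apply, because $\Pic^dX$ is an affine space and the closure of the problem in projective space has a large excess locus at infinity.

We show that the answer to the first question is yes. On a general ribbon every Petri map is injective (theorem \ref{thm:petri}), and for even $d$ the locus $W^r_d$ is empty if $\rho<0$ and is nonempty, reduced and of pure dimension $\rho$ if $\rho\ge0$ (theorem \ref{thm:BN}). Emptiness holds in an effective form: on \emph{any} ribbon, of Clifford index $c$, every line bundle satisfies
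$$h^0(L)\,h^1(L)\le g+\left\lfloor (g-1-2c)^2/4\right\rfloor$$
(theorem \ref{thm:bound}). For $c=0$ this is the bound given by Clifford's theorem, and for maximal $c$ it is the Brill--Noether bound. Castelnuovo's number does not survive. When $\rho=0$, the number of points of $W^r_d$ on a general ribbon is the number of \emph{chess tableaux} on the rectangle, that is, standard tableaux whose odd and even entries alternate like the squares of a chessboard (theorem \ref{thm:count}). For instance, a general ribbon of genus $9$, $12$ or $15$ has $2$, $6$ or $22$ nets of minimal degree, where a general smooth curve has $42$, $462$ or $6006$. The answer to Chen's second question is yes over the ribbons with $2c\ge g-4$, but no in general. We give counterexamples in the last section, including one of genus $25$.

\section{Petri's theorem}

For smooth curves, injectivity of the Petri map was proved by Gieseker \cite{Gi}. Arbarello and Cornalba \cite{AC} and Clemens \cite{Cl} study its kernel by means of the order of vanishing along the diagonal of $C\times C$, and we use the same filtration. A ribbon has too few moduli for their variational arguments to reach past the first order. The higher orders will be handled instead by Serre duality and the fact that the gluing map of a ribbon is a differential operator. The map $v$ below is modeled on a connecting homomorphism in the work of Lazarsfeld \cite{La} and Pareschi \cite{Pa} on curves in K3 surfaces.

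\subsection{Line bundles and residues}

We work over an algebraically closed field $\Bbbk$ of characteristic zero, and $g\ge3$ unless stated otherwise. Let $S_n=H^0(\PP^1,\OO(n))$ be the space of polynomials in $x$ of degree at most $n$. For a Laurent polynomial $w$, let $\deg w$ be its highest exponent and $\Res w$ the coefficient of $x^{-1}$. Write
$$w=[w]^+-[w]^-,$$
where $[w]^+$ is a polynomial and $\deg[w]^-<0$. A prime denotes $d/dx$.

We recall the description of ribbons and their line bundles from \cite[\S\S3--4]{BE}; see also \cite[\S1]{Ch}. Take
$$e=\sum_{s=1}^{g-2}e_sx^{-s},\qquad \lambda=\sum_{s=0}^{g-1}\lambda_sx^{-s-1},\qquad Df=\lambda f+ef'.$$
For an integer $n$, define a sheaf $L$ as follows, with $\epsilon^2=0$. Its sections on $\PP^1-\{\infty\}$ are $f+\epsilon f_0$, with $f,f_0$ polynomials. Its sections on $\PP^1-\{0\}$ are $f+\epsilon f_1$, with $f,f_1$ Laurent polynomials of degrees at most $n$ and $n-g-1$. They are glued by the rule $f_0-f_1=Df$. For $n=0$ and $\lambda=0$ this is the structure sheaf of a ribbon $X$ of genus $g$. Every ribbon arises in this way, and proportional $e$ give isomorphic ribbons. A \emph{general} ribbon is one given by $e$ in a suitable dense open subset of $\Aff^{g-2}$. For any $n$ and $\lambda$, the sheaf $L$ is a line bundle of degree $d=2n$ on $X$, and $\lambda$ identifies $\Pic^dX$ with $\Aff^g$.

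Put $m=g-1-n$. We assume $n,m\ge0$, since otherwise $h^0(L)h^1(L)=0$. By Serre duality on $\PP^1$, the connecting homomorphism of
$$0\to\OO(-m-2)\to L\to\OO(n)\to0$$
is the bilinear form on $S_n\times S_m$ given by
$$M(f,h)=\Res(h\,Df)=\Res(f\,D^*h),\qquad D^*h=\lambda h-(eh)'.$$
Its matrix is the one found by Chen \cite[Theorem 2.2]{Ch}:
\begin{equation}\label{eq:matrix}
M(x^a,x^b)=\lambda_{a+b}+a\,e_{a+b}\qquad(e_0=e_{g-1}=0).
\end{equation}
The left and right kernels of $M$ are
\begin{align*}
A&=\{f\in S_n:\deg[Df]^-\le-m-2\}=H^0(L),\\
B&=\{h\in S_m:\deg[D^*h]^-\le-n-2\}=H^1(L)^*=H^0(\omega_X\otimes L^{-1}).
\end{align*}
Regard $A\otimes B$ as a space of polynomials $P(x,y)$. The Petri map is the transpose of the cup product $H^0(L)\otimes H^1(\OO_X)\to H^1(L)$, so it is
$$\mu:A\otimes B\to S_{g-1}=H^0(\omega_X),\qquad\mu(P)=P(x,x).$$
The schemes $W^r_d\subset\Aff^g$ and $\W^r_d\subset\Aff^g\times\Aff^{g-2}$ are defined by the minors of $M$ of size $n-r+1$, with $e$ fixed and $e$ variable respectively. We write
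$$\bar r=g-d+r-1,\qquad\text{so that}\qquad \rho=g-(r+1)(\bar r+1),\quad n-m=r-\bar r.$$

For $f\in A$ and $h\in B$ we have $(efh)'=h\,Df-f\,D^*h$, and both $h[Df]^-$ and $f[D^*h]^-$ have negative degree. Therefore
\begin{equation}\label{eq:lagrange}
\big([efh]^+\big)'=h[Df]^+-f[D^*h]^+.
\end{equation}
To $P=\sum f_i\otimes h_i\in A\otimes B$, with $u=\mu(P)$, we attach the operator on polynomials
\begin{equation}\label{eq:T}
Tw=w[eu]^+-\sum f_i[eh_iw]^+=w[eu]^--\sum f_i[eh_iw]^-.
\end{equation}
The second expression shows that $T(S_n)\subset S_{n-1}$.

\subsection{The Clifford index}

Let $0\to\OO(1-g)\to\G\to\OO\to0$ be the extension with class $e$. It is the restricted cotangent sequence of $X$, twisted by $\OO(2)$. Write
$$\G\cong\OO(-c)\oplus\OO(-\bar c),\qquad 0\le c\le\bar c,\quad c+\bar c=g-1.$$
The number $c$ is the \emph{Clifford index} of $X$ \cite[\S2]{BE}. Put $\delta=\bar c-c=g-1-2c$. A general ribbon has maximal Clifford index, meaning $\delta\le1$.

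A section of $\G(N)$ is a pair of polynomials $(w,\hat w)$ with $\deg w\le N$ and $\deg(\hat w-ew)\le N-g+1$. The splitting thus gives $p\in S_c$, $q\in S_{\bar c}$ and polynomials $\hat p,\hat q$ with
\begin{equation}\label{eq:pq}
\deg(\hat p-ep)\le-\bar c,\qquad\deg(\hat q-eq)\le-c,\qquad p\hat q-q\hat p=1,
\end{equation}
and every section of $\G(N)$ is uniquely a combination of $(p,\hat p)$ and $(q,\hat q)$ with coefficients in $S_{N-c}$ and $S_{N-\bar c}$. In particular, for $w\in S_N$,
\begin{equation}\label{eq:apolar}
\Res(ew\,S_{g-3-N})=0\iff w\in pS_{N-c}+qS_{N-\bar c}.
\end{equation}

\begin{Lem}\label{lem:square}
Let $N\le g-3$ and $Q\in S_N$. Put $\alpha=eQ$ and $\beta=e([\alpha]^++[\alpha]^-)$. If
$$\deg[\alpha]^-\le N-g+1\qquad\text{and}\qquad\deg[\beta]^-\le N-2g+2,$$
then $Q\in p^2S_{N-2c}$.
\end{Lem}

\begin{proof}
Consider the quadratic forms $\Phi^\pm(s,t)=[\beta]^\pm s^2-2[\alpha]^\pm st+Qt^2$. Direct substitution gives $\Phi^+(s,t)=\Phi^-(s,t-es)$. Hence, by \eqref{eq:pq} and the hypotheses, the polynomials $\Phi^+(p,\hat p)$ and $\Phi^+(q,\hat q)$ have degrees at most $N-2\bar c$ and $N-2c$, and the polarization of $\Phi^+$ on these two vectors has degree at most $N-c-\bar c$. The first and the third of these bounds are negative, so the corresponding polynomials vanish. Since $(0,1)=p\cdot(q,\hat q)-q\cdot(p,\hat p)$, we get $Q=\Phi^+(0,1)=p^2\Phi^+(q,\hat q)$.
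\end{proof}

\subsection{The kernel of the Petri map}

If $G(x,y)$ is a Laurent polynomial divisible by $(x-y)^l$, let $G_{(l)}$ be the restriction of $G/(x-y)^l$ to the diagonal.

\begin{Lem}\label{lem:divide}
Let $G=G^+-G^-$, where $G^+$ is a polynomial and $G^-$ has degree at most $N_1$ in $x$ and at most $N_2$ in $y$, with $N_1+N_2<0$. If $(x-y)^l$ divides $G$, then it divides $G^\pm$, and
$$G^\pm_{(l)}=[G_{(l)}]^\pm,\qquad\deg[G_{(l)}]^-\le N_1+N_2-2l.$$
\end{Lem}

\begin{proof}
This is clear for $l=0$. If $l>0$, then $G^+(x,x)=G^-(x,x)$ is a polynomial of negative degree, hence zero. Divide by $x-y$, which lowers each of $N_1,N_2$ by one, and use induction.
\end{proof}

The \emph{order} of a nonzero $P\in A\otimes B$ is the largest $j$ such that $(x-y)^j$ divides $P$. Note that $P_{(j)}\in S_{g-1-2j}$. For $P\in\ker\mu$, form $\beta$ as in lemma \ref{lem:square} from $Q=P_{(1)}=(\partial_xP)(x,x)$, and define a linear map
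$$v:\ker\mu\to S_{g-1}^*,\qquad v(P)(w)=\Res(\beta w).$$
It vanishes on elements of order at least $2$.

\begin{Prop}\label{prop:key}
Let $P$ be a nonzero element of $\ker\mu$, of order $j$.
\begin{enumerate}
\item[(a)] The functional $v(P)$ annihilates the image of $\mu$.
\item[(b)] If $v(P)=0$, in particular if $j\ge2$, then $P_{(j)}\in p^2S_{\delta-2j}$.
\end{enumerate}
\end{Prop}

\begin{proof}
Write $P=\sum f_i\otimes h_i$, so that $\sum f_ih_i=0$.

(a) With $\alpha=eP_{(1)}$ we have $\sum h_iDf_i=\alpha=\sum f_iD^*h_i$, and therefore
\begin{equation}\label{eq:alpha}
\sum h_i[Df_i]^\pm=[\alpha]^\pm=\sum f_i[D^*h_i]^\pm.
\end{equation}
Let $w\in A$ and $\gamma_i^\pm=[eh_iw]^\pm$. Then $Tw=-\sum f_i\gamma_i^+$, and
$$-D(Tw)=\sum\gamma_i^+Df_i+e\sum f_i(\gamma_i^+)'.$$
Compute modulo polynomials and terms of degree at most $-m-2$. The first sum is congruent to
$$-\sum(eh_iw+\gamma_i^-)[Df_i]^-\equiv-ew[\alpha]^-.$$
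By \eqref{eq:lagrange} and \eqref{eq:alpha}, the second term equals $-ew[\alpha]^+$. Thus $D(Tw)\equiv\beta w$. Since $Tw\in S_n$, for every $h\in B$ we obtain $\Res(\beta wh)=M(Tw,h)=0$.

(b) We check the hypotheses of lemma \ref{lem:square} for $Q=P_{(j)}$ and $N=g-1-2j$. If $j=1$, then \eqref{eq:alpha} gives $\deg[\alpha]^-\le-2$, and $v(P)=0$ says that $\deg[\beta]^-\le-g-1$. These are the required bounds.

Suppose $j\ge2$. Put
\begin{gather*}
G^\pm=\sum[Df_i]^\pm(x)\,h_i(y),\qquad H^\pm=\sum f_i(x)\,[D^*h_i]^\pm(y),\\
I^\pm=\sum[Df_i]^\pm(x)\,[D^*h_i]^\pm(y).
\end{gather*}
Then
$$G^+-G^-=D_xP,\qquad H^+-H^-=D_y^*P,\qquad I^+-I^-=D_xH^++D_y^*G^-,$$
and the bidegrees of $G^-$, $H^-$, $I^-$ are bounded by $(-m-2,m)$, $(n,-n-2)$ and $(-m-2,-n-2)$. If $(x-y)^l$ divides a Laurent polynomial $E$, with $l\geq1$, then $(x-y)^{l-1}$ divides $D_xE$ and $D_y^*E$, and
$$(D_xE)_{(l-1)}=(D^*_yE)_{(l-1)}=l\,e\,E_{(l)}.$$
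Lemma \ref{lem:divide}, applied to the first two equations, therefore gives
$$G^\pm_{(j-1)}=H^\pm_{(j-1)}=j[\alpha]^\pm,\qquad\deg[\alpha]^-\le-2j=N-g+1.$$
It follows that $I^+-I^-$ is divisible by $(x-y)^{j-2}$, with $(I^+-I^-)_{(j-2)}=j(j-1)\beta$. Applying lemma \ref{lem:divide} once more, we get
$$\deg[\beta]^-\le-g-3-2(j-2)=N-2g+2.$$
Lemma \ref{lem:square} now applies, and $N-2c=\delta-2j$.
\end{proof}

\begin{Thm}\label{thm:bound}
Every line bundle $L$ on a ribbon of genus $g$ and Clifford index $c$ satisfies
$$h^0(L)\,h^1(L)\le g+\left\lfloor(g-1-2c)^2/4\right\rfloor.$$
In particular, on every ribbon of maximal Clifford index, $W^r_d$ is empty when $\rho<0$.
\end{Thm}

\begin{proof}
By proposition \ref{prop:key}(a), $\rank v\le g-\rank\mu$. Hence
$$h^0(L)h^1(L)=\rank\mu+\rank v+\dim\ker v\le g+\dim\ker v.$$
Filtering $\ker v$ by order and using proposition \ref{prop:key}(b), we find that
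$$\dim\ker v\le\sum_{j\ge1}\dim S_{\delta-2j}=\lfloor\delta^2/4\rfloor.\qedhere$$
\end{proof}

\begin{Thm}[Petri's theorem for ribbons]\label{thm:petri}
Let $r,\bar r\ge0$. Over the open set of ribbons with $\delta\le3$, the scheme $\W^r_d-\W^{r+1}_d$ is smooth of dimension $g-2+\rho$ at each of its points. On a general ribbon, the Petri map of every line bundle is injective.
\end{Thm}

\begin{proof}
Near a point where $\dim A=r+1$, the scheme $\W^r_d$ is defined by the $(r+1)(\bar r+1)$ entries of a Schur complement of $M$. Their differentials are the values, on a basis of $A\otimes B$, of the map that sends $P$ to the covector
\begin{equation}\label{eq:covector}
(\dot\lambda,\dot e)\mapsto\Res\big(\dot\lambda\,P(x,x)+\dot e\,(\partial_xP)(x,x)\big).
\end{equation}
If this covector is zero, then $P(x,x)=0$, so $(\partial_xP)(x,x)$ lies in $S_{g-3}$ and is zero as well. Thus $P=0$ or $P$ has order $j\ge2$. For $\delta\le3$ the second alternative is excluded by proposition \ref{prop:key}(b). The differentials are therefore independent, which proves the first assertion.

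By generic smoothness, there is a dense open set of $e$ over which the projections $\W^r_d-\W^{r+1}_d\to\Aff^{g-2}$ are smooth, for all of the finitely many pairs $(r,d)$ in question. At a point over this set, every $\dot e$ occurs in a tangent vector. If $\mu(P)=0$, then \eqref{eq:covector} depends only on $\dot e$ and vanishes on the tangent space. So it is zero, and $P=0$.
\end{proof}

\section{The existence theorem}

We construct special line bundles by adding one box at a time to a Young diagram, in the manner of the regeneration arguments of Eisenbud and Harris \cite{EH}. Our fillings are analogous to Pflueger's displacement tableaux \cite{Pf}, but are subject to a parity condition.

The \emph{content} of a box of a partition $\kappa$ is its column index minus its row index. A \emph{chess filling} of $\kappa$ assigns distinct positive integers to the boxes, increasing along rows and columns, so that a box with entry $s$ has content congruent to $s-1$ modulo $2$. If the entries are $1,\dots,|\kappa|$, it is a \emph{chess tableau}. These were introduced by Sj\"ostrand \cite{Sj} and by Chow, Eriksson and Fan \cite{CEF}.

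\subsection{The shape of a triangular array}

In this subsection and the next, $g\ge1$, and we allow an extra parameter $e_{g-1}$. Consider the triangular array
$$z_{ab}=\lambda_{a+b}+a\,e_{a+b},\qquad a,b\geq0,\quad a+b\le g-1.$$
Its rectangle with corner $(n,m)$, where $n+m=g-1$, is the matrix \eqref{eq:matrix} with $\lambda_{g-1}$ translated by $ne_{g-1}$.

Extend the array by zeros to a bilinear form on $S_{g-1}$, and let $U\subset S_{g-1}\oplus S_{g-1}^*$ be its graph. For $-g\le i\le g$ put
$$F_i=S_a\oplus S_b^\perp,\qquad\text{where } a-b=i,\quad a+b\in\{g-2,g-1\}.$$
This is a complete flag $F$, with $\dim F_i=g+i$, and $U\cap F_i$ is the left kernel of the rectangle with corner $(a,b)$.

For any $g$-plane $U$ and complete flag $F$ in this space, the \emph{position} of $(U,F)$ is the partition that has $\dim(U\cap F_i)-\max(i,0)$ boxes of content $i$, for each $i$. The pairs of position $\kappa$ form a family of Schubert cells $\Sigma_\kappa$, which is smooth and locally closed of codimension $|\kappa|$. As a scheme it is the locus where the intersections $U\cap F_i$ have the prescribed constant ranks. The position can only grow under specialization.

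The \emph{shape} of $\lambda$ is the position of the pair defined by the array. For fixed $e_1,\dots,e_{g-1}$, let $Z_\kappa\subset\Aff^g$ be the scheme-theoretic preimage of $\Sigma_\kappa$. It is defined by rank conditions on the rectangles, and locally by $|\kappa|$ equations. Call a point of $Z_\kappa$ \emph{regular} if $Z_\kappa$ is smooth of dimension $g-|\kappa|$ there.

Let $\kappa(r,\bar r)$ be the rectangle with $r+1$ columns and $\bar r+1$ rows. Its last box has content $r-\bar r=n-m$. So the line bundle defined by the rectangle with corner $(n,m)$ lies in $W^r_d$ if and only if the shape contains $\kappa(r,\bar r)$.

\subsection{Adding a box}

Let $K$ be an algebraically closed field with a chain of valuation rings
$$\mathbb Q\subset R_1\subset R_2\subset\dots\subset R_g=K,$$
and suppose that
\begin{equation}\label{eq:steep}
e_s\in R_{s+1}-R_s\qquad(1\le s\le g-1).
\end{equation}
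Call $\lambda\in K^g$ \emph{tame} if $\lambda_s\in R_{s+1}$ for $0\le s\le g-1$.

\begin{Prop}\label{prop:tame}
Let $\kappa$ be a partition.
\begin{enumerate}
\item[(a)] If $|\kappa|>g$, no tame $\lambda$ has shape $\kappa$.
\item[(b)] If $|\kappa|=g$, the tame $\lambda$ of shape $\kappa$ are regular, and their number is the number of chess tableaux of shape $\kappa$.
\item[(c)] If $\kappa$ has a chess filling with entries at most $g$, there is a regular tame $\lambda$ of shape $\kappa$.
\end{enumerate}
\end{Prop}

\begin{proof}
We use induction on $g$. For $g=1$ the shape is a single box if $\lambda_0=0$ and is empty otherwise, and all is clear.

Let $g\ge2$ and $R=R_{g-1}$. Since $K$ is algebraically closed, $R$ is henselian and its residue field is algebraically closed. The images of $R_1,\dots,R_{g-1}$ and of $e_1,\dots,e_{g-2}$ in the residue field satisfy our hypotheses for $g-1$. A vector $\lambda$ is tame if and only if $\lambda_0,\dots,\lambda_{g-2}$ lie in $R$ and their reduction $\bar\lambda$ is tame.

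The last antidiagonal of the array consists of $z_a=\lambda_{g-1}+ae_{g-1}$, for $0\le a\le g-1$. Let $U^\circ$ be the graph of the array with this antidiagonal replaced by zeros, and let $y_b$ be the basis dual to $x^b$. The automorphism $x^a\mapsto x^a-z_ay_{g-1-a}$, $y_b\mapsto y_b$ carries $(U,F)$ to $(U^\circ,F(z))$, where
$$F(z)_i=\begin{cases}F_i&\text{if } i\equiv g\pmod2,\\
F_{i-1}+\langle x^a-z_ay_{g-1-a}\rangle&\text{if } i=2a-g+1.\end{cases}$$
This family of flags extends to $z\in(\PP^1)^g$. When all $z_a=\infty$, its members are the spaces $S_a\oplus S_b^\perp$ with $a+b\in\{g-3,g-2\}$. Hence the position of $(U^\circ,F(\infty))$ is the shape of $(\lambda_0,\dots,\lambda_{g-2})$, and the corresponding scheme structures agree.

Suppose that $\lambda$ is tame of shape $\kappa$, and let $\bar\kappa$ be the shape of $\bar\lambda$. Since $e_{g-1}\notin R$, at most one $z_a$ lies in $R$. The reduction of $F(z)$ therefore differs from $F(\infty)$ in at most one member, and the reduced pair has a position with at most one box outside $\bar\kappa$. This position contains $\kappa$, and $|\bar\kappa|\le g-1$ by induction. This proves (a). It also shows what happens if $|\kappa|=g$: some $z_\nu$ lies in $R$, the reduced pair has position exactly $\kappa$, and $\kappa$ is obtained from $\bar\kappa$ by adding a box of content $2\nu-g+1$.

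For the converse, let $\nu$ be one of $0,\dots,g-1$, or $\nu=\frac12$. Use $\zeta=\lambda_{g-1}+\nu e_{g-1}$ as a coordinate in place of $\lambda_{g-1}$, and put $t=1/e_{g-1}$, which lies in the maximal ideal of $R$. For $a\ne\nu$,
$$\frac1{z_a}=\frac t{a-\nu+t\zeta}.$$
So the pair $(U^\circ,F(z))$ is defined on a neighborhood of the special fiber of the affine space $\Aff^g_R$ with coordinates $\lambda_0,\dots,\lambda_{g-2},\zeta$. Let $\mathcal Z$ be the preimage of $\Sigma_\kappa$. It is locally defined by $|\kappa|$ equations. By Hensel's lemma, any point at which the special fiber of $\mathcal Z$ is smooth of dimension $g-|\kappa|$ lifts to a regular point of $Z_\kappa$, and the lift is unique if $|\kappa|=g$.

If $\nu=\frac12$, the flag on the special fiber is constantly $F(\infty)$. Thus every regular tame $\bar\lambda$ of shape $\kappa$ lifts to a regular tame $\lambda$ of the same shape.

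Now let $\kappa$ be obtained from $\bar\kappa$ by adding a box of content $i=2\nu-g+1$, with $\nu$ an integer, and let $\bar\lambda$ be a regular tame point of shape $\bar\kappa$. On the special fiber, the flag agrees with $F(\infty)$ except in its $i$th member. As $\zeta$ varies, that member runs through the spaces between $F_{i-1}$ and $F_{i+1}$ other than $F(\infty)_i$. The rank conditions with index different from $i$ are the same for $\kappa$ and $\bar\kappa$. Given these, the image of $U^\circ\cap F_{i+1}$ in the plane $F_{i+1}/F_{i-1}$ is a line subbundle $\ell$. The remaining condition for $\bar\kappa$ is the open condition $\ell\ne F(\infty)_i/F_{i-1}$. The remaining condition for $\kappa$ is $\ell=F(z)_i/F_{i-1}$, which determines $\zeta$ as a regular function on that open set. So the special fiber of $\mathcal Z$ projects isomorphically onto the scheme $Z_{\bar\kappa}$ for $g-1$. It is smooth of dimension $g-1-|\bar\kappa|=g-|\kappa|$ over $\bar\lambda$. Thus $\bar\lambda$ lifts to a regular tame $\lambda$ of shape $\kappa$.

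Part (c) follows by using the first kind of lift if $g$ is not an entry of the filling, and the second if it is. If $|\kappa|=g$, we have found a bijection between the tame $\lambda$ of shape $\kappa$ and the pairs consisting of a removable box of content $\equiv g-1\pmod 2$ and a tame $\bar\lambda$ whose shape is the rest of $\kappa$. This is the recursion satisfied by chess tableaux, and (b) follows.
\end{proof}

\subsection{The Brill--Noether theorem}\label{sec:field}

We fix a field to which proposition \ref{prop:tame} applies. Let $K$ be an algebraic closure of $\Bbbk(\xi_1,\dots,\xi_{g-1})$. Embed it in the algebraically closed field of Hahn series in the $\xi_s$ with rational exponents \cite{Ma}, the monomials being ordered lexicographically. We write the resulting valuation multiplicatively, and choose the order so that
$$1<|\xi_1|,\qquad|\xi_s|^N<|\xi_{s+1}|\quad\text{for all }N.$$
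Put $\xi_0=1$ and $R_s=\{w\in K:|w|\le|\xi_{s-1}|^N\text{ for some }N\}$.

\begin{Thm}[Brill--Noether theorem for ribbons]\label{thm:BN}
Let $X$ be a general ribbon of genus $g$. Let $d$ be even, $r\ge0$ and $g-d+r\ge1$. If $\rho<0$, then $W^r_d$ is empty. If $\rho\ge0$, then $W^r_d$ is nonempty, reduced, of pure dimension $\rho$, and smooth away from $W^{r+1}_d$.
\end{Thm}

\begin{proof}
By theorem \ref{thm:petri}, $W^r_d-W^{r+1}_d$ is smooth of dimension $\rho$ at each of its points, for every $r$. So $W^r_d$ is empty if $\rho<0$. Every component of the determinantal scheme $W^r_d$ has dimension at least $\rho$, and hence is not contained in $W^{r+1}_d$. Thus $W^r_d$ has the expected dimension, so it is Cohen--Macaulay, and being generically smooth it is reduced. It remains to prove existence when $\rho\ge0$.

We claim that $\kappa=\kappa(r,\bar r)$ has a chess filling with entries at most $g$. If $r$ is even, fill it with $1,\dots,|\kappa|$ row by row. If $\bar r$ is even, do so column by column. If both are odd, then $g=d+1-r+\bar r$ is odd and $|\kappa|$ is even, so $g>|\kappa|$. In this case fill the first $r$ columns row by row, skip one integer, and fill the last column with consecutive integers.

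Proposition \ref{prop:tame}(c), with $e_s=\xi_s$, gives a regular point of $Z_\kappa$. The scheme of all $(\lambda,e_1,\dots,e_{g-1})$ of shape $\kappa$ is locally defined over $\Bbbk$ by $|\kappa|$ equations, so its projection to $\Aff^{g-1}$ is smooth at this point. The image of the projection therefore contains a dense open set, and $W^r_d$ is nonempty for general $e$.
\end{proof}

\section{Castelnuovo's count}

Assume now that $\rho=0$. Proposition \ref{prop:tame} counts the tame points of $W^r_d$. Since $\Pic^dX$ is not complete, the difficulty is to show that there are no others. We do this by expressing $\lambda$ through the logarithmic derivatives of a single determinant. For pencils, formulas of this kind are familiar from the Gaudin model \cite{SV}. The rigidity in lemma \ref{lem:rigid} corresponds to the rigidity of Lazarsfeld's bundles on a K3 surface when $\rho=0$ \cite{La}. The vector $J$ below defines the ramification divisor of a projection of a scroll, as studied by Deopurkar, Duryev and Patel \cite{DDP}, whose computer calculations for surface scrolls also produced the numbers $2,6,22,92,422$.

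\subsection{The generic ribbon}

We work over the field $K$ of \S\ref{sec:field}. Put
$$p=\prod_{i\text{ even}}(x-\xi_i),\qquad q=\prod_{i\text{ odd}}(x-\xi_i),\qquad\Pi=pq,$$
where $1\le i\le g-1$. Write $1/\Pi=\hat q/q-\hat p/p$ with $\deg\hat p<\deg p$ and $\deg\hat q<\deg q$. Define $e$ by truncating the expansion of $\hat p/p$ at infinity:
\begin{equation}\label{eq:es}
e_s=-\sum_{i\text{ even}}\frac{\xi_i^{s-1}}{\Pi'(\xi_i)}\qquad(1\le s\le g-2).
\end{equation}
Then \eqref{eq:pq} holds, with $c=\deg p$ and $\bar c=\deg q$. Pairs of binary forms of these degrees with no common zero give all the ribbons of maximal Clifford index. The pairs with distinct finite roots are dense among them, and rescaling $p$ or $q$ only rescales $e$. So the ribbon $X$ defined by \eqref{eq:es} is the geometric generic ribbon, and theorem \ref{thm:BN} applies to it.

Assume $1\le r\le\bar r$, so that $n\le m$, and fix $L\in W^r_d$. Then $\dim A=r+1$, and $\mu:A\otimes B\to S_{g-1}$ is an isomorphism.

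\begin{Lem}\label{lem:bpf}
The linear system $A\subset H^0(\OO(n))$ has no base point.
\end{Lem}

\begin{proof}
If it has one, change the coordinate so that the base point is $x=0$. By \eqref{eq:matrix}, the form $M(xf,h)$ on $S_{n-1}\times S_m$ belongs to a line bundle on the ribbon of genus $g-1$ defined by $xe-e_1$. This line bundle has $h^0=r+1$ and $h^1=\bar r+2$. By \eqref{eq:apolar} the new ribbon has Clifford index at least $c-1$, so it has $\delta\le2$. Theorem \ref{thm:bound} gives $(r+1)(\bar r+2)\le g=(r+1)(\bar r+1)$, which is absurd.
\end{proof}

Let $f=(f_0,\dots,f_r)$ be a basis of $A$, written as a row. The kernel of $f:\OO^{r+1}\to\OO(n)$ is $\bigoplus_{j=1}^r\OO(-a_j)$, with $a_j\ge1$ and $\sum a_j=n$. Let $Y$ be the corresponding $(r+1)\times r$ matrix of syzygies. Thus $fY=0$, the $j$th column of $Y$ has degree at most $a_j$, and each syzygy of degree at most $N$ is uniquely $Yw$ with $w_j\in S_{N-a_j}$. Let $\mathfrak g$ be the algebra of $r\times r$ matrices $\psi$ with $\psi_{ij}\in S_{a_j-a_i}$. Its group of units $\mathrm G$, which is defined over $\Bbbk$, acts on the right on the choices of $Y$. Put
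$$J=f'Y,\qquad\hat J=[Df]^+Y.$$
The entry $J_j$ has degree at most $n+a_j-2$, because $xJ=(xf'-nf)Y$. The $j$th entry of $\hat J-eJ=[Df]^-Y$ has degree at most $a_j-m-2$. So $(J_j,\hat J_j)$ is a section of $\G(n+a_j-2)$, and there is a unique pair of rows $\Theta=(\Theta_p,\Theta_q)$ with
\begin{equation}\label{eq:Theta}
J=p\Theta_p+q\Theta_q,\qquad\hat J=\hat p\Theta_p+\hat q\Theta_q.
\end{equation}
The $j$th entries of $\Theta_p$ and $\Theta_q$ lie in $S_{n+a_j-2-c}$ and $S_{n+a_j-2-\bar c}$. Since $n+a_j-2\le g-3$, there is no relation between $p$ and $q$ with coefficients of these degrees.

\subsection{A logarithmic derivative}

Let $\vartheta$ be a $\Bbbk$-derivation of $K$, acting on the coefficients of polynomials. Put
$$u=q\,\vartheta p-p\,\vartheta q\in S_{g-2}.$$
There is a unique column $h=(h_0,\dots,h_r)^t$ of elements of $B$ with $fh=u$. Let $T$ be the operator \eqref{eq:T} attached to $\sum f_i\otimes h_i$, and let $\Gamma$ be the matrix with entries $[eh_if_j]^+$.

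\begin{Lem}\label{lem:flow}
There are a matrix $C$ with entries in $K$ and an element $\psi\in\mathfrak g$ such that
$$\vartheta f=Tf+fC,\qquad\vartheta Y=\Gamma Y-CY+Y\psi,\qquad\vartheta\Theta=\Theta\psi.$$
\end{Lem}

\begin{proof}
Put $\phi=[eu]^+$, $\dot f=Tf=\phi f-f\Gamma$ and $\dot Y=\Gamma Y$. Since $fY=0$, we also have $\dot Y=[ehf]^-Y$, so the $j$th column of $\dot Y$ has degree less than $a_j$. Clearly $\dot fY+f\dot Y=0$. By \eqref{eq:lagrange}, $\Gamma'=h[Df]^+-[D^*h]^+f$. Hence
$$\dot f'Y+f'\dot Y=\phi J-f\Gamma'Y=\phi J-u\hat J=\dot p\,\Theta_p+\dot q\,\Theta_q,$$
where $\dot p=\phi p-u\hat p$ and $\dot q=\phi q-u\hat q$. We have $q\dot p-p\dot q=u$. Also $\dot p=[eu]^-p-u(\hat p-ep)$ has degree less than $c$, and likewise $\deg\dot q<\bar c$. These properties characterize $(\vartheta p,\vartheta q)$, so $\dot p=\vartheta p$ and $\dot q=\vartheta q$.

Put $\Delta f=\vartheta f-\dot f$ and $\Delta Y=\vartheta Y-\dot Y$. Applying $\vartheta$ to $fY=0$ and to the first equation in \eqref{eq:Theta}, and subtracting, we get
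\begin{equation}\label{eq:diff}
\Delta f\,Y+f\,\Delta Y=0,\qquad(\Delta f)'\,Y+f'\,\Delta Y=p\,\vartheta\Theta_p+q\,\vartheta\Theta_q.
\end{equation}
Let $\sigma=Yw\in S_m^{r+1}$ be a syzygy of $f$. As $f_i\in A$,
\begin{align*}
\sum M(\Delta f_i,\sigma_i)&=\sum M(\Delta f_i,\sigma_i)+\sum M(f_i,(\Delta Y\,w)_i)\\
&=\Res\big(e\,(p\,\vartheta\Theta_p+q\,\vartheta\Theta_q)\,w\big),
\end{align*}
and this is zero by \eqref{eq:apolar} with $N=g-3$. There is therefore a functional $\omega$ on $S_{g-1}$ such that $\sum M(\Delta f_i,\sigma_i)=\omega(f\sigma)$ for all $\sigma\in S_m^{r+1}$. Taking $\sigma\in B^{r+1}$ shows that $\omega$ vanishes on the image of $\mu$. So $\omega=0$, and each $\Delta f_i$ lies in $A$.

Thus $\Delta f=fC$. The first equation in \eqref{eq:diff} now gives $\Delta Y=-CY+Y\psi$ for some $\psi\in\mathfrak g$. The second becomes $J\psi=p\,\vartheta\Theta_p+q\,\vartheta\Theta_q$, whence $\vartheta\Theta=\Theta\psi$.
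\end{proof}

\begin{Lem}\label{lem:rigid}
One can choose $Y$ so that $\Theta$ has coefficients in $\Bbbk$. For such a choice, the element $\psi$ of lemma \ref{lem:flow} is nilpotent for every $\vartheta$.
\end{Lem}

\begin{proof}
Regard $\Theta$ as a $K$-point of an affine space over $\Bbbk$ on which $\mathrm G$ acts, and let $V$ be its Zariski closure. The tangent space of $V$ at the generic point $\Theta$ consists of the vectors $\vartheta\Theta$, because derivations of $\Bbbk(V)$ into $K$ extend to $K$. By lemma \ref{lem:flow} these vectors are tangent to the orbit of $\Theta$. The generic rank of the action map on $V\times\mathrm G$ is therefore the dimension of the orbit of a general point of $V$. By generic smoothness this is also the dimension of the closure of $V\mathrm G$. So the orbit of a general $\Bbbk$-point of $V$ is open in that closure, and it contains $\Theta$. This proves the first assertion.

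If $\vartheta\Theta=0$, then $J\psi=0$. View $\psi$ as a graded endomorphism of the module of syzygies of the binary forms $f_i$. If $\psi$ is not nilpotent, it is invertible on a nonzero direct summand. That summand contains a minimal generator $\sigma$, and $J\psi=0$ gives $f'\sigma=0$. By Euler's formula both homogeneous partial derivatives of $f$ annihilate $\sigma$, so both partial derivatives of $\sigma$ are syzygies. As $\deg\sigma\geq1$, Euler's formula for $\sigma$ then contradicts its minimality.
\end{proof}

Fix such a $Y$, and form the Bezoutian
$$\Bz(x,z)=\frac{f(x)Y(z)}{x-z}=\frac{f(x)-f(z)}{x-z}\,Y(z).$$
Its $j$th entry is a polynomial of degree less than $n$ in $x$ and less than $a_j$ in $z$. Its coefficients thus form an $n\times n$ matrix. Let $\tau\in K$ be the determinant of this matrix.

\begin{Prop}\label{prop:log}
We have $\tau\ne0$, and for every derivation $\vartheta$,
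$$\frac{\vartheta\tau}\tau=\Res\big(\lambda\,(p\,\vartheta q-q\,\vartheta p)\big).$$
\end{Prop}

\begin{proof}
For a Laurent polynomial $w$ and a polynomial $b$, one checks on monomials that
\begin{equation}\label{eq:cauchy}
\Res_x\left(w(x)\,\frac{b(x)-b(z)}{x-z}\right)=[wb]^+(z)-[w]^+(z)\,b(z).
\end{equation}
In particular,
\begin{equation}\label{eq:resB}
\Res_x\big(w(x)\,\Bz(x,z)\big)=[wf]^+(z)\,Y(z).
\end{equation}
Suppose that $w$ is a combination of $x^{-1},\dots,x^{-n}$ for which \eqref{eq:resB} vanishes. By lemma \ref{lem:bpf}, $[wf]^+$ is a polynomial multiple of $f$, and some $f_i$ has degree exactly $n$. But $[wf]^+$ has degree less than $n$. So $[wf]^+=0$, which forces $w=0$. Hence $\tau\ne0$.

Next, let $T$ act in the variable $x$. For any polynomial $b$,
$$T\big((x-z)b\big)=(x-z)\,Tb-\sum f_i\Res(eh_ib).$$
Taking for $b$ the entries of $\Bz$ and using \eqref{eq:resB}, we obtain
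$$(x-z)\,T\Bz=(Tf)(x)\,Y(z)+f(x)\,\Gamma(z)Y(z).$$
By lemma \ref{lem:flow} this means that $\vartheta\Bz=T\Bz+\Bz\,\psi(z)$. The second term is given by a nilpotent operator on $\bigoplus S_{a_j-1}$, by lemma \ref{lem:rigid}. Therefore
$$\vartheta\tau/\tau=\tr(T|S_{n-1}).$$

By \eqref{eq:T} and \eqref{eq:cauchy},
$$(Tb)(z)=\sum_i\Res_x\left(e(x)h_i(x)\,\frac{b(z)f_i(x)-f_i(z)b(x)}{x-z}\right).$$
For fixed $x$, the fraction defines an operator on the polynomials $b(z)$ of degree less than $n$. It sends $(z-x)^l$ to $-f_i(x)(z-x)^{l-1}$ for $l\ge1$, and sends $1$ to a polynomial whose value at $z=x$ is $f_i'(x)$. So its trace is $f_i'(x)$. Since $\sum M(f_i,h_i)=0$, we conclude that
$$\tr(T|S_{n-1})=\Res\Big(e\sum f_i'h_i\Big)=-\Res(\lambda u).\qedhere$$
\end{proof}

\subsection{The count}

\begin{Thm}[Castelnuovo's count for ribbons]\label{thm:count}
Let $d$ be even, $r\ge0$ and $\rho=0$. On a general ribbon of genus $g$, the scheme $W^r_d$ is reduced, and the number of its points is the number of chess tableaux on an $(r+1)\times(g-d+r)$ rectangle.
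\end{Thm}

\begin{proof}
Reducedness is part of theorem \ref{thm:BN}. Replacing $L$ by $\omega_X\otimes L^{-1}$ interchanges $r$ and $\bar r$, and transposition preserves chess tableaux. So we may assume $r\le\bar r$. If $r=0$, then $n=0$, the only solution is $\lambda=0$, and there is one tableau. Let $r\ge1$. It suffices to count the points of $W^r_d$ on the generic ribbon \eqref{eq:es}.

Let $\lambda$ be such a point. The derivation $\vartheta_i=\xi_i\,\partial/\partial\xi_i$ acts on Hahn series term by term, multiplying each monomial by a rational number. Hence $|\vartheta_i\tau|\le|\tau|$. Now $p\,\vartheta_iq-q\,\vartheta_ip=\pm\xi_i\Pi/(x-\xi_i)$, so proposition \ref{prop:log} shows that
$$\ell_i=\Res\left(\lambda\,\frac{\xi_i\Pi}{x-\xi_i}\right)\qquad\text{satisfies}\qquad|\ell_i|\le1.$$
By Lagrange interpolation,
\begin{equation}\label{eq:ls}
\lambda_s=\sum_{i=1}^{g-1}\ell_i\,\frac{\xi_i^{s-1}}{\Pi'(\xi_i)}\qquad(0\le s\le g-2).
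\end{equation}
Multiply $e$ and $\lambda$ by $\xi_1\cdots\xi_{g-1}$, which does not affect any rank. The fraction in \eqref{eq:es} and \eqref{eq:ls} then has absolute value
$$t_i=|\xi_1\cdots\xi_{i-1}|\,|\xi_i|^{s+1-i},\qquad\text{and}\qquad t_{i+1}/t_i=|\xi_{i+1}/\xi_i|^{s-i}.$$
For $s=0$ the largest $t_i$ is $t_1=1$. For $1\le s\le g-2$ the largest value is $|\xi_1\cdots\xi_s|$, and it is attained only at $i=s$ and $i=s+1$. Exactly one of these two indices is even. Therefore
$$|e_s|=|\xi_1\cdots\xi_s|\quad(1\le s\le g-2),\qquad|\lambda_s|\le|\xi_1\cdots\xi_s|\quad(0\le s\le g-2).$$
Put $e_{g-1}=\xi_{g-1}$, and translate $\lambda_{g-1}$ to compensate. Then \eqref{eq:steep} holds, and every point of $W^r_d$ is tame. Its shape contains $\kappa(r,\bar r)$, which has $g$ boxes, and so equals $\kappa(r,\bar r)$ by proposition \ref{prop:tame}(a). Conversely, every $\lambda$ of this shape gives a point of $W^r_d$. The theorem follows from proposition \ref{prop:tame}(b).
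\end{proof}

Chow, Eriksson and Fan \cite{CEF} proved that the $3\times l$ chess tableaux are equinumerous with the Baxter permutations of $l-1$ letters. We deduce

\begin{Cor}
For $l\geq2$, the number of line bundles of degree $2l+2$ with three independent sections on a general ribbon of genus $3l$ is the number of Baxter permutations of $l-1$ letters.
\end{Cor}

\section{Special ribbons}

Theorem \ref{thm:petri} shows that $\W^r_d$ has the expected dimension $g-2+\rho$ over the ribbons with $\delta\le3$, and Chen proved that $\W^1_d$ has the expected dimension everywhere. For larger $r$, ribbons of smaller Clifford index can contribute excess components.

\begin{Prop}\label{prop:excess}
If $1\le r\le n$ and $2n\le g-1$, then $\dim\W^r_{2n}\ge3(n-r)$. In particular, if $\rho=0$ and $(r-2)(\bar r-2)>2$, then $\dim\W^r_{2n}>g-2+\rho$.
\end{Prop}

\begin{proof}
Let $l=n-r$. Choose distinct points $x_1,\dots,x_l\in\Bbbk$, nonzero scalars $w_i$, and arbitrary scalars $b_i$. The form
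$$M(f,h)=\sum_{i=1}^l\big(b_if(x_i)+w_if'(x_i)\big)\,h(x_i)$$
has rank at most $l$. It is of the form \eqref{eq:matrix}, with $e_s=\sum w_ix_i^{s-1}$ and $\lambda_s=\sum b_ix_i^s$ for $s\le g-2$, and a suitable $\lambda_{g-1}$. Since $2l\le g-2$, the $e_s$ determine the pairs $(x_i,w_i)$ up to order, and then the $\lambda_s$ determine the $b_i$. This gives a family of dimension $3l$. If $\rho=0$, then $2l=r\bar r$ and $g-2=r\bar r+r+\bar r-1$, so that $3l>g-2$ is equivalent to $(r-2)(\bar r-2)>2$.
\end{proof}

For example, if $g=25$, $d=24$ and $r=4$, then $\rho=0$ and the expected dimension of $\W^4_{24}$ is $23$, while its actual dimension is at least $24$.

One might also hope, in view of theorem \ref{thm:bound}, that theorem \ref{thm:BN} holds for every ribbon of maximal Clifford index. It does not. Take $g=9$ and $e=x^{-4}$, so that $c=4$ by \eqref{eq:apolar}. Let $n=4$. For $t\ne0$, put $\lambda_1=t$, $\lambda_4=-2$, $\lambda_7=-2/t$, and let the other $\lambda_s$ be zero. The matrix \eqref{eq:matrix} is
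$$\begin{pmatrix}
0&t&0&0&-2\\
t&0&0&-1&0\\
0&0&0&0&0\\
0&1&0&0&-2/t\\
2&0&0&-2/t&0
\end{pmatrix},$$
which has rank $2$. Thus $W^2_8$ contains a curve, although $\rho=0$.

\begin{Rem}
The restriction to line bundles is also essential. By \cite[\S2]{BE}, a ribbon of Clifford index $c$ becomes split after blowing up a divisor of degree $c$. Pulling back $\OO(2)$ to the blow-up and pushing it forward to $X$ gives a generalized line bundle, in the sense of \cite{EG}, of degree $c+4$ with three independent sections. On a general ribbon of genus $2c+1$ its Brill--Noether number is $4-c$, which is negative as soon as $g\ge11$.
\end{Rem}

\begin{thebibliography}{ACGH}

\bibitem[AC]{AC} E. Arbarello and M. Cornalba, \emph{Su una congettura di Petri}, Comment. Math. Helv. 56 (1981), 1--38.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. A. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.

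\bibitem[BE]{BE} D. Bayer and D. Eisenbud, \emph{Ribbons and their canonical embeddings}, Trans. Amer. Math. Soc. 347 (1995), 719--756.

\bibitem[Ch]{Ch} D. Chen, \emph{Linear series on ribbons}, Proc. Amer. Math. Soc. 138 (2010), 3797--3805; arXiv:0902.4065.

\bibitem[CEF]{CEF} T. Y. Chow, H. Eriksson and C. K. Fan, \emph{Chess tableaux}, Electron. J. Combin. 11(2) (2005), A3.

\bibitem[Cl]{Cl} H. Clemens, \emph{A local proof of Petri's conjecture at the general curve}, J. Differential Geom. 54 (2000), 139--176.

\bibitem[De]{De} A. Deopurkar, \emph{Green's canonical syzygy conjecture for ribbons}, arXiv:1510.07755.

\bibitem[DDP]{DDP} A. Deopurkar, E. Duryev and A. Patel, \emph{Ramification divisors of general projections}, arXiv:1901.01513.

\bibitem[EG]{EG} D. Eisenbud and M. Green, \emph{Clifford indices of ribbons}, Trans. Amer. Math. Soc. 347 (1995), 757--765.

\bibitem[EH]{EH} D. Eisenbud and J. Harris, \emph{Limit linear series: basic theory}, Invent. Math. 85 (1986), 337--371.

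\bibitem[Fo]{Fo} L.-Y. Fong, \emph{Rational ribbons and deformation of hyperelliptic curves}, J. Algebraic Geom. 2 (1993), 295--307.

\bibitem[Gi]{Gi} D. Gieseker, \emph{Stable curves and special divisors: Petri's conjecture}, Invent. Math. 66 (1982), 251--275.

\bibitem[GH]{GH} P. Griffiths and J. Harris, \emph{On the variety of special linear systems on a general algebraic curve}, Duke Math. J. 47 (1980), 233--272.

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. 23 (1986), 299--307.

\bibitem[Ma]{Ma} S. Mac Lane, \emph{The universality of formal power series fields}, Bull. Amer. Math. Soc. 45 (1939), 888--890.

\bibitem[Pa]{Pa} G. Pareschi, \emph{A proof of Lazarsfeld's theorem on curves on K3 surfaces}, J. Algebraic Geom. 4 (1995), 195--200.

\bibitem[Pf]{Pf} N. Pflueger, \emph{Special divisors on marked chains of cycles}, J. Combin. Theory Ser. A 150 (2017), 182--207.

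\bibitem[SV]{SV} I. Scherbak and A. Varchenko, \emph{Critical points of functions, $sl_2$ representations, and Fuchsian differential equations with only univalued solutions}, Mosc. Math. J. 3 (2003), 621--645.

\bibitem[Sj]{Sj} J. Sj\"ostrand, \emph{On the sign-imbalance of partition shapes}, J. Combin. Theory Ser. A 111 (2005), 190--203.

\end{thebibliography}

\end{document}
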